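\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\ISP}{\mathsf{ISP}}
\newcommand{\SCH}{\mathsf{SCH}}
\newcommand{\PFA}{\mathsf{PFA}}

\begin{document}

\title{A short proof that guessing models imply the singular cardinal hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Krueger's theorem that if $\kappa \ge \omega_2$ is
regular and $\ISP(\kappa)$ holds, then either $\kappa$ is supercompact or
$\SCH$ is true. The argument uses closures under one binary function, together
with the fact that if the countable sets of a guessing model below a fixed
bound are divided into countably many classes, then one class is cofinal.
\end{abstract}

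\maketitle

The principle $\ISP(\kappa)$ of Weiss \cite{weiss} is a form of
supercompactness which makes sense at small cardinals. Viale and Weiss
\cite{vialeweiss} expressed it in terms of guessing models and derived
$\ISP(\omega_2)$ from the Proper Forcing Axiom ($\PFA$). Viale, who had earlier
deduced the Singular Cardinal Hypothesis ($\SCH$) from $\PFA$ \cite{vialepfa},
then deduced it from the existence of stationarily many internally unbounded
guessing models \cite{viale}. Krueger \cite{krueger}, and independently
Hachtman, removed the assumption of internal unboundedness. Answering a
question of Hachtman and Sinapova \cite{sinapova}, Krueger also showed that
under $\ISP(\kappa)$ either $\kappa$ is supercompact or $\SCH$ holds.

Lambie-Hanson and Stejskalov\'a \cite{arithmetic} and Lambie-Hanson
\cite{narrow} have since obtained Shelah's Strong Hypothesis above $\kappa$,
from a weakening of $\ISP(\kappa)$ and from a narrow system property
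respectively. These stronger results, which we do not reprove, need a finer
analysis of Viale's covering matrices and some pcf theory.

The purpose of this note is to simplify the proof of Krueger's theorem. We keep
Viale's strategy (\cite{vialecovering}, \cite[Section 7.2]{viale}), which is to
guess an unbounded subset of $\lambda^+$ whose countable subsets can be
counted. The comparison of traces on a countable set and the final count are
also his. Three parts of the proof in \cite{krueger} are replaced.

\begin{enumerate}
\item In place of a covering matrix built by transfinite recursion, we use the
closures of the sets $\lambda_n \cup \{\beta\}$ under a single function. The
one inclusion which we need between them is immediate from the definition.

\item The longest part of the proof in \cite{krueger} assigns a stabilization
ordinal and an integer threshold to each countable set in the model, shows that
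the thresholds are monotone and bounded, guesses a tail of a column of the
matrix, and selects an entry by a cofinality argument. We instead divide the
countable sets into $\omega$ classes and take a cofinal class. This one choice
shows both that the corresponding set is guessed and that the guess is
unbounded.

\item When $2^\omega < \kappa$ we guess a normal measure directly. We therefore
need neither a proof that $\kappa$ is inaccessible nor the characterization of
supercompactness in \cite{weiss}.
\end{enumerate}

We use two classical theorems without proof, one of Silver and one of Solovay.
Both are stated in Section 2, and both are also used in \cite{krueger}.

\section{Guessing and countable unions}

Throughout, $\theta \ge \omega_2$ is a regular cardinal, and finite sets count
as countable. If $N \prec H(\theta)$, then every countable member of $N$ is a
subset of $N$, and every finite subset of $N$ is a member of $N$. A subset of
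$N$ is \emph{bounded in $N$} if it is included in some member of $N$.

\begin{definition}
A model $N \prec H(\theta)$ is \emph{guessing} if the following holds. Whenever
$A \subseteq N$ is bounded in $N$ and $A \cap a \in N$ for every countable
$a \in N$, we have $A = N \cap E$ for some $E \in N$.

For a regular cardinal $\kappa \ge \omega_2$, the principle $\ISP(\kappa)$
asserts that the guessing models form a stationary subset of
$P_\kappa(H(\theta))$ for every regular $\theta \ge \kappa$.
\end{definition}

Thus $\ISP(\kappa)$ provides guessing models $N \prec H(\theta)$ with
$|N| < \kappa$ and $N \cap \kappa \in \kappa$ which contain any finitely many
prescribed members of $H(\theta)$.

Our only lemma is a version of Krueger's argument for
\cite[Theorem 1.4]{krueger}.

\begin{lemma}\label{union}
Let $N \prec H(\theta)$ be guessing. Suppose that
$x_0 \subseteq x_1 \subseteq \cdots$ are countable members of $N$ and that
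$\{x_n : n < \omega\}$ is bounded in $N$. Then some countable $x \in N$
includes every $x_n$.
\end{lemma}

\begin{proof}
The set $s := \{(n,x_n) : n < \omega\}$ is a bounded subset of $N$. We claim
that $s \cap a$ is infinite for some countable $a \in N$. If not, then
$s = N \cap E$ for some $E \in N$, since $N$ is guessing. By elementarity $E$
is a function with domain included in $\omega$, as one or two elements of $E$
showing otherwise could be found in $N$. Hence $E = s$, and we can take
$a = s$ after all.

Given such an $a$, let $x$ be the union of all countable sets $y$ such that
$(n,y) \in a$ for some $n$. Then $x$ is a countable member of $N$. It includes
$x_n$ for infinitely many $n$, and so for all $n$.
\end{proof}

\begin{corollary}[Krueger]
Every guessing model $N \prec H(\theta)$ is internally unbounded. That is, each
countable bounded subset of $N$ is included in a countable member of $N$.
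\end{corollary}

\begin{proof}
If $\{y_i : i < \omega\} \subseteq N \cap Y$ with $Y \in N$, apply the lemma to
the sets $x_n := \{y_i : i < n\}$, which belong to $[Y]^{<\omega} \in N$.
\end{proof}

\section{Guessing and cardinal arithmetic}

Recall that $\SCH$ \emph{holds at} a singular cardinal $\lambda$ if
$2^{\mathrm{cf}(\lambda)} < \lambda$ implies
$\lambda^{\mathrm{cf}(\lambda)} = \lambda^+$. Silver's theorem says that if
$\SCH$ holds at all singular cardinals of cofinality $\omega$, then it holds at
all singular cardinals (\cite[Theorem 8.13]{jech}). Solovay's theorem says that
$\SCH$ holds above any strongly compact cardinal, and so above any supercompact
cardinal (\cite[Theorem 20.8]{jech}).

\begin{thm}[{\cite[Theorem 2.1]{krueger}}]\label{main}
If $\ISP(\kappa)$ holds for a regular cardinal $\kappa \ge \omega_2$, then
$\kappa$ is supercompact or $\SCH$ holds. In either case, $\SCH$ holds above
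$\kappa$.
\end{thm}

The second assertion follows from the first by Solovay's theorem. For the
first, we distinguish two cases according to the size of the continuum. When it
is small, every bounded subset of the model is guessed, as Viale observed in
\cite[Proposition 2.1]{viale}. The passage from such models to measures goes
back to Magidor \cite{magidor}.

\begin{proposition}\label{small}
If $\ISP(\kappa)$ holds and $2^\omega < \kappa$, then $\kappa$ is supercompact.
\end{proposition}

\begin{proof}
Given a cardinal $\eta \ge \kappa$, we find a $\kappa$-complete normal fine
ultrafilter on $I := P_\kappa(\eta)$. Let $\theta > 2^{|I|}$ be regular, and
take a guessing model $N \prec H(\theta)$ with $|N| < \kappa$,
$N \cap \kappa \in \kappa$, and $\kappa, \eta \in N$. Members of $N$ of size
less than $\kappa$ are subsets of $N$. In particular $P(a) \subseteq N$ for all
countable $a \in N$, so the guessing property applies to every bounded subset
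of $N$. Letting $u := N \cap \eta \in I$, we obtain $U \subseteq P(I)$ in $N$
with
$$
N \cap U = \{ X \in N \cap P(I) : u \in X \}.
$$

By elementarity it is enough to verify the required properties of $U$ for sets
and sequences in $N$. The ultrafilter axioms are clear, and $U$ is fine because
$u$ contains every $\alpha \in N \cap \eta$. A subfamily of $U$ of size less
than $\kappa$ which lies in $N$ is included in $N$, so $u$ is in its
intersection. Finally, if $\langle X_\alpha : \alpha < \eta \rangle \in N$ is a
sequence of members of $U$, then $u \in X_\alpha$ for all $\alpha \in u$, so
$u$ is in the diagonal intersection.
\end{proof}

Now suppose that $\ISP(\kappa)$ holds, $\kappa \le 2^\omega$, and $\SCH$ fails.
By Silver's theorem there is a least $\lambda > 2^\omega$ of cofinality
$\omega$ with $\lambda^\omega > \lambda^+$. By induction,
$\mu^\omega \le 2^\omega \cdot \mu^+ < \lambda$ for all infinite
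$\mu < \lambda$. Indeed, this is trivial for $\mu \le 2^\omega$. For larger
$\mu$ it follows from the minimality of $\lambda$ if
$\mathrm{cf}(\mu) = \omega$, and from
$\mu^\omega = \sum_{\alpha < \mu} |\alpha|^\omega$ otherwise. As
$\kappa < \lambda$, the principle $\ISP(\kappa)$ supplies a model as in the
next proposition. The proposition therefore yields a contradiction and finishes
the proof of Theorem \ref{main}.

\begin{proposition}\label{core}
Let $\lambda$ be a singular cardinal of cofinality $\omega$ with
$\mu^\omega < \lambda$ for all $\mu < \lambda$. Suppose that for some regular
$\theta > 2^\lambda$ there is a guessing model $N \prec H(\theta)$ with
$\lambda \in N$ and $|N| \le \lambda$. Then $\lambda^\omega = \lambda^+$.
\end{proposition}

\begin{proof}
Choose in $N$ an increasing sequence $\langle \lambda_n : n < \omega \rangle$
of infinite cardinals cofinal in $\lambda$, and a function
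$F : \lambda^+ \times \lambda^+ \to \lambda^+$ such that
$\beta \subseteq \{F(\beta,\xi) : \xi < \lambda\}$ for all $\beta < \lambda^+$.
Let $K_n(\beta)$ be the closure of $\lambda_n \cup \{\beta\}$ under $F$. This
set has size $\lambda_n$, and the map $(n,\beta) \mapsto K_n(\beta)$ is in $N$.
If $\gamma < \beta < \lambda^+$, then $\gamma = F(\beta,\xi)$ for some
$\xi < \lambda$. So for all large $n$,
\begin{equation}\tag{$*$}
\gamma \in K_n(\beta), \quad \text{and hence} \quad
K_n(\gamma) \subseteq K_n(\beta).
\end{equation}

Let $\delta := \sup(N \cap \lambda^+)$, which is less than $\lambda^+$ and
greater than every member of $N \cap \lambda^+$. Define
$$
D := N \cap [\lambda^+]^{\le \omega}, \qquad
D_n := \{ x \in D : K_n(\delta) \cap x \in N \text{ and }
\sup(x) \in K_n(\delta) \}.
$$
Since $\theta > 2^\lambda$, we have $[\lambda^+]^{\le\omega} \in N$, so $D$ is
bounded in $N$.

We claim that every $x \in D$ lies in some $D_n$. The map
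$\beta \mapsto \langle K_n(\beta) \cap x : n < \omega \rangle$ takes at most
$2^\omega < \lambda$ values. So it is constant on an unbounded set
$S \subseteq \lambda^+$, which by elementarity we can take in $N$. Then
$\gamma := \min(S)$ is in $N$, so $\gamma < \delta$. Pick $\beta \in S$ above
$\delta$. By $(*)$, there is $n$ such that $\sup(x) \in K_n(\delta)$ and
$$
K_n(\gamma) \subseteq K_n(\delta) \subseteq K_n(\beta).
$$
The two outer sets have the same intersection with $x$. Hence
$K_n(\delta) \cap x = K_n(\gamma) \cap x \in N$, and $x \in D_n$.

It follows that some $D_n$ is cofinal in $(D,\subseteq)$. Otherwise, choose for
each $n$ a set $x_n \in D$ with no superset in $D_n$. Lemma \ref{union},
applied to the sets $x_0 \cup \dots \cup x_n$, gives a countable $x \in N$
including them all, and then $x \cap \lambda^+ \in D$ lies in no $D_n$.

Fix $n$ such that $D_n$ is cofinal. For any countable $a \in N$ there is
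$x \in D_n$ which includes $a \cap \lambda^+$, and then
$$
(N \cap K_n(\delta)) \cap a = (K_n(\delta) \cap x) \cap a \in N.
$$
Since $N$ is guessing, there is $E \subseteq \lambda^+$ in $N$ such that
$N \cap E = N \cap K_n(\delta)$.

Each $\alpha \in N \cap \lambda^+$ belongs to some $x \in D_n$, and then
$\alpha \le \sup(x) \in N \cap K_n(\delta) \subseteq E$. So by elementarity $E$
is unbounded in $\lambda^+$. Also, each countable subset of $E$ which lies in
$N$ is included in $N \cap E \subseteq K_n(\delta)$. So by elementarity every
countable subset of $E$ is included in $K_n(\beta)$ for some
$\beta < \lambda^+$, since otherwise $N$ would contain a counterexample.
Therefore
$$
\lambda^+ \le \lambda^\omega \le |[E]^\omega|
\le \lambda^+ \cdot \lambda_n^\omega = \lambda^+,
$$
where the first inequality is K\"onig's.
\end{proof}

\section{Approximation and countable unions}

For completeness we include the remaining result announced in the abstract of
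\cite{krueger}. It is not needed above. The proof is Krueger's, written in the
form of Lemma \ref{union}.

A generic extension $V[G]$ has the \emph{$\omega_1$-approximation property} if
a set $A \in V[G]$ which is included in a member of $V$ belongs to $V$ whenever
$A \cap a \in V$ for all $a$ countable in $V$. It has the \emph{countable
covering property} if every countable set of $V[G]$ which is included in a
member of $V$ is included in a set countable in $V$.

\begin{proposition}[Krueger]
The $\omega_1$-approximation property implies the countable covering property.
\end{proposition}

\begin{proof}
Let $g : \omega \to Y$ be in $V[G]$, where $Y \in V$, and let
$s := \{(n,g[n]) : n < \omega\}$, a subset of
$\omega \times [Y]^{<\omega} \in V$. Some set $a$ which is countable in $V$ has
infinite intersection with $s$. For otherwise $s \in V$ by approximation, and
then $s$ itself is such a set. The union of the finite sets $y$ such that
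$(n,y) \in a$ for some $n$ is countable in $V$ and includes the range of $g$.
\end{proof}

\end{document}
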